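# A square-root proof of the O'Donnell–Schramm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell and Schramm showed that the Sherali–Adams linear programming hierarchy certifies that spectral expanders have maximum cut close to 1/2. We give a short proof: take the square root in the usual spectral certificate, and sample its rows. The ingredients are one second-moment computation and the binomial series. The same computation, combined with Bernoulli's inequality, gives their two-parameter form of the theorem with better constants. As a by-product, $n^\alpha$ rounds approximate Max-Cut on all large graphs within a factor $1/2+\alpha/4$.

## 1. Introduction

### Notation

For real symmetric $n\times n$ matrices, write $P\preceq_R Q$ if $X^\top(Q-P)X$ is a sum of squares of linear forms, each involving at most $R$ of the variables $X_1,\dots,X_n$. Equivalently, $Q-P$ has factor width at most $R$ [BCPT]. Such a sum is a derivation in the *$R$-local, degree-2 SOS* system of [OS]. For Boolean variables it is therefore an $R$-round Sherali–Adams proof.

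The relation $\preceq_R$ is preserved by adding inequalities, multiplying by nonnegative numbers, rescaling variables and increasing $R$. Scalars stand for multiples of the identity, and $\|\cdot\|$ is the spectral norm.

Let $G$ be an $n$-vertex graph without isolated vertices. Weights, parallel edges and loops are allowed. Let $A$ and $D$ be its adjacency and degree matrices, and put

$$\pi_u=\frac{D_{uu}}{\operatorname{tr}D},\qquad \pi_*=\min_u\pi_u\le\frac1n,\qquad K=D^{-1/2}AD^{-1/2}.$$

The matrix $K$ is similar to the random walk matrix $D^{-1}A$. It fixes the unit vector $\varphi=(\sqrt{\pi_u})_u$. Put $J=\varphi\varphi^\top$. Then $\|K-J\|$ is the largest magnitude of a nontrivial eigenvalue, and $(K-J)^j=K^j-J$ for $j\ge1$. A 2XOR instance on $G$ is given by a matrix $\bar K$, obtained by putting symmetric signs on the entries of $K$.

The substitution $X_u=\sqrt{\pi_u}\,x_u$ turns our quadratic forms into the $\pi$-weighted forms of [OS]. For $x\in\{\pm1\}^n$ we have $X^\top X=1$. The fraction of edges cut is $\frac12-\frac12X^\top KX$, and the fraction of 2XOR constraints satisfied is $\frac12+\frac12X^\top\bar KX$.

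### What was known

O'Donnell and Schramm state their main theorem in an asymptotic form and in a two-parameter form.

**Theorem A** [OS, Theorem 1.1]. *Let $G$ be simple, with $\|K-J\|<\rho$. For $1\le c\le\Omega(\log(1/\rho))$, Sherali–Adams with $n^{O(c/\log(1/\rho))}$ rounds certifies that the maximum cut is at most $\frac12+2^{-c}$.*

**Theorem B** [OS, the 2XOR and Max-Cut theorems of §3]. *Let $k,\ell$ be positive integers with $k\ge3^\ell$. Put $R=k\ell+1$ and*

$$\beta=k^{-1/(2\ell)}\Big(2+\frac{k\,\pi_*^{-1/2}\rho^{2\ell}}{2}\Big).$$

*If $\|\bar K\|\le\rho$, then $\pm\bar K\preceq_R\beta$. If $\|K-J\|\le\rho$, then $-K\preceq_{2R}\beta$.*

Their proof maps a "spider", a tree with $k$ legs of length $\ell$, into $G$ by a signed tree-indexed random walk. It constructs a positive semidefinite matrix on the spider with prescribed inner products against all $2\ell+1$ distance matrices, and then bounds a remainder term. Max-Cut needs a second spider and a tuned block matrix. Theorem A follows by choosing $k$ and $\ell$.

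Hopkins, Schramm and Trevisan [HST] extended Theorem A to graphs of low threshold rank. Their route uses a local-to-global correlation lemma, conditioning and independent rounding, and leaves the constant in the exponent unspecified. Kothari and Lin [KL] recently improved the application to refuting CSPs, using the 2XOR bound of [OS] as a lemma. I know of no simpler proof than those of [OS] and [HST].

### What is new

The main contribution is the proof, in Sections 2 and 3, of the following explicit form of Theorem A.

**Theorem 1.** *Let $T$ be $\bar K$ or $K-J$, and suppose $\|T\|\le\rho$, where $\rho>0$. For every $\theta\in[0,1]$ and every integer $R\ge2$,*

$$\pm T\ \preceq_R\ \rho^\theta\Big(1+\frac{9n^\theta}{R-1}\Big).\tag{1}$$

*Consequently, Theorem A holds for all $1\le c\le\log_2(1/\rho)$, with at most $11\,n^{c/\log_2(1/\rho)}\le n^{5c/\log_2(1/\rho)}$ rounds.*

The usual certificate that $\varepsilon-T$ is positive semidefinite is the identity $1-T/\varepsilon=B^2$. It is not local, because the rows of $B$ are dense. But for $\varepsilon=\rho^\theta$, the binomial series shows that the entrywise absolute value of $B$ has norm $O(n^{\theta/2})$. Each row can therefore be replaced by $O(n^\theta)$ random samples. The proof needs no trees, no coefficient design, no remainder term and no rounding.

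For small $\theta$, Theorem B can give a smaller exponent than (1), by a factor of up to about 2. To obtain the theorem at full strength, Section 4 derives this form from the same sampling lemma, independently of Section 3.

**Theorem 2.** *Theorem B holds for all positive integers $k,\ell$, with $\beta$ replaced by*

$$\beta'=k^{-1/(2\ell)}\Big(2+\frac{k\sqrt n\,\rho^{2\ell}}{\ell\,4^\ell}\Big)\le\beta .$$

Section 5 applies the square-root argument to arbitrary graphs. It is not needed for Theorems 1 and 2.

**Sources of the ideas.** The sampling step is Maurey's empirical method [P1]. Essentially the same computation appears in Oliveira's transfer principle [O, Lemma 5.1] and, for Sherali–Adams, in the approximate Cauchy–Schwarz inequality of [KL]. A different random sparsification is applied to locally positive semidefinite matrices in [BDMS]. Interpolating between the norm $\nu$ below and the spectral norm is familiar in Banach space theory [P2]. The new step is to sample the square root.

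## 2. The sampling lemma

Let $|B|$ be the entrywise absolute value of $B$, and put $\nu(B)=\|\,|B|\,\|$. This is a submultiplicative norm: $|B+C|\le|B|+|C|$ and $|BC|\le|B||C|$ entrywise, and the spectral norm is monotone on nonnegative matrices. We have $\nu(K)=\nu(\bar K)=\nu(J)=1$. Since $B$ and $|B|$ have the same Frobenius norm,

$$\nu(B)\le\sqrt n\,\|B\|.\tag{2}$$

If $B$ is symmetric, there is a vector $h$ with positive entries such that $|B|h\le\nu(B)h$ entrywise. To obtain it, take a Perron eigenvector on each connected block of $|B|$.

**Lemma 3.** *For every symmetric $B$ and every integer $R\ge2$,*

$$B^2+\frac{\nu(B)^2}{R-1}\ \succeq_R\ 0 .$$

*Proof.* Assume $L=\nu(B)>0$, and take $h$ as above. For each row $u$, the numbers $p_{uv}=|B_{uv}|h_v/(Lh_u)$ sum to at most 1. Let $Y_u$ be the random linear form that equals $B_{uv}X_v/p_{uv}$ with probability $p_{uv}$, and equals $0$ with the remaining probability. Then

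$$\mathbb E\,Y_u=(BX)_u,\qquad \mathbb E\,Y_u^2=L\sum_v\frac{|B_{uv}|h_u}{h_v}X_v^2 .$$

Take $R$ independent copies of $Y_u$, expand the square of their sum, and sum over $u$:

$$\frac1{R(R-1)}\sum_u\mathbb E\big(Y_u^{(1)}+\dots+Y_u^{(R)}\big)^2
= X^\top B^2X+\frac{L}{R-1}\sum_v\frac{(|B|h)_v}{h_v}X_v^2 .$$

The left side is a nonnegative combination of squares in at most $R$ variables each. Since $(|B|h)_v/h_v\le L$, adding nonnegative multiples of the squares $X_v^2$ gives the claim. ∎

## 3. Proof of Theorem 1

**Lemma 4.** *If $S$ is symmetric and $\nu(S^j)\le M$ for all $j\ge1$, then for every integer $R\ge2$,*

$$\pm S\ \preceq_R\ 1+\frac{(1+M)^2}{R-1}.$$

*Proof.* The binomial series $\sqrt{1-z}=1-\sum_{j\ge1}a_jz^j$ has $a_j>0$ and $\sum_ja_j=1$. So the series $B=1-\sum_ja_jS^j$ converges absolutely, and its sum is a symmetric matrix with $B^2=1-S$ and $\nu(B)\le1+M$. Apply Lemma 3. The same argument applies to $-S$. ∎

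*Proof of (1).* For $j\ge1$, the matrix $T^j$ is $\bar K^j$ or $K^j-J$, so $\nu(T^j)\le2$. By (2), also $\nu(T^j)\le\sqrt n\,\rho^j$. Taking a geometric mean of these bounds,

$$\nu(T^j)\le 2^{1-\theta}\big(\sqrt n\,\rho^j\big)^\theta\le2n^{\theta/2}\rho^{\theta j}.$$

Apply Lemma 4 with $S=T/\rho^\theta$ and $M=2n^{\theta/2}$, noting that $(1+M)^2\le9n^\theta$. ∎

*Proof of Theorem A.* Put $\theta=c/\log_2(1/\rho)$, so that $\varepsilon:=\rho^\theta=2^{-c}$. As $G$ is simple, $\operatorname{tr}(K-J)=-1$. Hence $\rho\ge1/n$, and so $n^\theta\ge1/\varepsilon\ge2$. Take

$$R=\lceil10n^\theta\rceil+1\le11n^\theta\le n^{5\theta}.$$

By (1), and by Lemma 3 applied to $J=J^2$,

$$-K=-(K-J)-J\ \preceq_R\ 1.9\,\varepsilon+\frac1{R-1}\ \le\ 2\varepsilon .$$

Thus $R$ rounds certify $\frac12-\frac12X^\top KX\le\frac12+2^{-c}$. ∎

## 4. Proof of Theorem 2

We use two elementary facts.

**(a) Diagonal dominance.** *For symmetric $B$, we have $B\preceq_2\nu(B)$.*

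With $h$ as in Section 2, this follows from $(|B|h)_u/h_u\le\nu(B)$ and the identity

$$\sum_u\frac{(|B|h)_u}{h_u}X_u^2-X^\top BX=\frac12\sum_{u,v}|B_{uv}|h_uh_v\Big(\frac{X_u}{h_u}-\operatorname{sgn}(B_{uv})\frac{X_v}{h_v}\Big)^2 .$$

**(b) Removing an eigenvector.** *If $Q\succeq_R0$ and $Q\varphi=q\varphi$, then $Q\succeq_{2R}sJ$ whenever $0<s\le q$.*

Write $Q=\sum_iw_iw_i^\top$, where each $w_i$ has at most $R$ nonzero entries, and put $b_i=w_i^\top\varphi$. Then $\sum_ib_i^2=q$ and $\sum_ib_iw_i=q\varphi$. Lagrange's identity gives

$$qQ-q^2J=\sum_{i<j}(b_iw_j-b_jw_i)(b_iw_j-b_jw_i)^\top\ \succeq_{2R}\ 0 .$$

The claim follows, since $Q-sJ$ is a convex combination of $Q$ and $Q-qJ$.

*Proof of Theorem 2.* Put $\varepsilon=2k^{-1/(2\ell)}$ and $s=\varepsilon^{1-2\ell}/(2\ell)$, so that $\beta'=\varepsilon+s\sqrt n\,\rho^{2\ell}$. Let $T$ be $\bar K$, $-\bar K$ or $K$. If $\varepsilon\ge1$, then (a) gives $-T\preceq_21\le\beta'$. So assume $\varepsilon<1$.

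Bernoulli's inequality, written as a sum of squares, is

$$z^{2\ell}+2\ell z+2\ell-1=\ell(1+z)^2+\sum_{t=1}^{\ell-1}(\ell-t)\big(z^{t-1}-z^{t+1}\big)^2.\tag{3}$$

To check it, put $y=z^2$. The last sum is $(1-y)^2\sum_t(\ell-t)y^{t-1}=y^\ell-\ell y+\ell-1$.

Substitute $z=T/\varepsilon$ in (3). Each matrix being squared has $\nu\le2\varepsilon^{-\ell}$, and the weights of the squares sum to $\ell(\ell+1)/2$. By Lemma 3 with $R-1=k\ell$, the right side of (3) becomes $\succeq_R0$ after we add

$$\frac{\ell(\ell+1)}2\cdot\frac{4\varepsilon^{-2\ell}}{k\ell}=\frac{2(\ell+1)}{4^\ell}\le1 .$$

Adding 1 and multiplying by $\varepsilon/(2\ell)$, we obtain

$$Q:=sT^{2\ell}+T+\varepsilon\ \succeq_R\ 0 .$$

For $T=\pm\bar K$, fact (a) and inequality (2) now give

$$-T\ \preceq_R\ \varepsilon+sT^{2\ell}\ \preceq_2\ \beta'.$$

For $T=K$ we have $Q\varphi=(s+1+\varepsilon)\varphi$, so $Q\succeq_{2R}sJ$ by (b). Hence, by (a) and (2) again,

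$$-K\ \preceq_{2R}\ \varepsilon+s(K-J)^{2\ell}\ \preceq_2\ \beta'.\qquad∎$$

This section, unlike Section 3, borrows from the construction in [OS]. The polynomials squared in (3) correspond to their test vectors on the spider, and (b) abstracts their use of two spiders. Lemma 3 replaces the tree-indexed walks, the calculation with distance matrices, and the correction term that calculation requires.

## 5. A by-product for arbitrary graphs

Hopkins, Schramm and Trevisan proved that $n^\alpha$ rounds approximate Max-Cut within a factor $\frac12+\varepsilon(\alpha)$, for some $\varepsilon(\alpha)>0$ [HST, Theorem 1.1]. Their proof partitions the graph into pieces of low threshold rank. Lemma 4 gives a linear dependence on $\alpha$ without any partitioning.

Let $\mathrm{opt}$ be the maximum cut, $\mathrm{sdp}$ the value of the Goemans–Williamson relaxation, and $\mathrm{SA}_R$ the best upper bound certified in $R$ rounds. All three are fractions of the total edge weight.

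**Theorem 5.** *Let $G$ be loopless, let $0<\theta<1$ and $R\ge2$, and put $\delta=4n^\theta/(R-1)$. Then*

$$\mathrm{SA}_R\le(1+\delta)\,\mathrm{sdp}^{\,\theta}.$$

We use the following case of Stein's interpolation theorem [S]. Let $F(z)$ be an entire matrix-valued function, bounded on the strip $0\le\operatorname{Re}z\le1$. Suppose $F(z)$ is a contraction of $\ell_\infty$ when $\operatorname{Re}z=0$, and of $\ell_2$ when $\operatorname{Re}z=1$. Then $F(\theta)$ is a contraction of $\ell_{2/\theta}$.

*Proof.* Put $C=(D-A)/(2\operatorname{tr}D)$, so that $x^\top Cx$ is the value of the cut $x\in\{\pm1\}^n$. By semidefinite duality there is a diagonal matrix $\Lambda\succeq C\succeq0$ with $\operatorname{tr}\Lambda=\mathrm{sdp}$. Its diagonal entries satisfy $\Lambda_{uu}\ge C_{uu}>0$. Put $\Pi=\operatorname{diag}(\pi)$ and

$$F(z)=\Pi^{z-1}\Lambda^{-z/2}C\Lambda^{-z/2},\qquad W=\Pi^{1-\theta}\Lambda^\theta,\qquad S=W^{-1/2}CW^{-1/2}.$$

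On the line $\operatorname{Re}z=0$, the matrix $F(z)$ equals $\Pi^{-1}C$ up to unitary diagonal factors, and $\Pi^{-1}C$ has absolute row sums 1. On the line $\operatorname{Re}z=1$ it likewise equals $\Lambda^{-1/2}C\Lambda^{-1/2}$, which has spectral norm at most 1. So $F(\theta)$ is a contraction of $\ell_{2/\theta}$, and for every vector $x$,

$$\|F(\theta)^jx\|_\infty\le\|x\|_{2/\theta}\le n^{\theta/2}\|x\|_\infty .$$

Thus $|F(\theta)^j|$ has row sums, and hence spectral radius, at most $n^{\theta/2}$.

Now $F(\theta)=P^{-1}SP$ for the positive diagonal matrix $P=\Pi^{(1-\theta)/2}$. So the symmetric matrix $|S^j|$ is similar to $|F(\theta)^j|$, which gives $\nu(S^j)\le n^{\theta/2}$. Lemma 4 yields $S\preceq_R1+\delta$, that is, $C\preceq_R(1+\delta)W$. Finally, for Boolean $x$, Hölder's inequality gives $x^\top Wx=\operatorname{tr}W\le\mathrm{sdp}^{\,\theta}$. ∎

Hyperplane rounding [GW] gives $\mathrm{opt}\ge0.878\,\mathrm{sdp}$ and $\mathrm{opt}\ge1-\sqrt{1-\mathrm{sdp}}$. Each bound has a consequence for the value of the linear program.

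1. Since also $\mathrm{opt}\ge\frac12$,
$$\mathrm{opt}\ \ge\ \big(\tfrac12\big)^{1-\theta}(0.878\,\mathrm{sdp})^\theta\ \ge\ \Big(\frac12+0.28\,\theta\Big)\frac{\mathrm{SA}_R}{1+\delta}.$$
Fix $0<\alpha\le1$, and take $R=\lfloor n^\alpha\rfloor$ and $\theta=0.9\alpha$. Then $\delta\to0$, so $\mathrm{opt}\ge(\frac12+\frac\alpha4)\,\mathrm{SA}_R$ for all large $n$.

2. Since $\mathrm{sdp}^{\,\theta}\le1-\theta(1-\mathrm{sdp})$, the inequality $\mathrm{SA}_R\ge1-\eta$ implies
$$\mathrm{opt}\ge1-\sqrt{(\eta+\delta)/\theta}.$$
So for fixed $\alpha,\eta>0$ and large $n$, the value after $n^\alpha$ rounds distinguishes maximum cut $1-\eta$ from $1-O(\sqrt{\eta/\alpha})$. As a statement about integrality gaps, this answers the first part of Open Problem 2 in [HST].
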